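\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{subsection}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{Fox pairings, quasi-surfaces, and the Jacobi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Turaev's quasi-Jacobi identity from quasi-surfaces to all alternating Fox pairings, and we prove its converse for finitely generated groups. The identity with gate terms characterizes weighted quasi-surfaces, and the ordinary Jacobi identity characterizes surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Goldman \cite{Go} defined a Lie bracket of loops in an oriented surface and used it to describe the Poisson structure on the moduli spaces of the surface. Turaev \cite{Tu1} extended the bracket to quasi-surfaces. These are spaces made of a surface part and an arbitrary singular part, which meet along segments called gates. His main theorem \cite[Theorem~10.1]{Tu1} says that the Jacobiator of the extended bracket is the antisymmetrized sum of certain ternary operations, the 3-braces of the gates. He developed this identity further in \cite{Tu2}, \cite{Tu3}, adding a cobracket and discussing the quasi-Poisson structures on moduli spaces. In all these papers the quasi-surface is given in advance. We remove this hypothesis and then determine exactly which brackets satisfy an identity of Turaev's form.

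We work with the brackets of conjugacy classes defined by Fox pairings in the sense of Massuyeau and Turaev \cite{MT1}. They include the brackets of all quasi-surfaces and all linear combinations of such brackets on one group. An alternating Fox pairing on a group~$\pi$ determines a 2-cocycle~$\kappa$ on~$\pi$. Our first result (Theorem~\ref{jacobi}) is a quasi-Jacobi identity valid for every group, every ground ring, and every such pairing. Its 3-brace is essentially the square~$\kappa^2$. For a quasi-surface, $\kappa$ takes the values $0,\pm1$, and squaring it gives Turaev's theorem. The same computation covers \emph{weighted quasi-surfaces}, whose surface components carry scalar weights and may have cone points.

Our main result (Theorem~\ref{main}) is the converse. Let~$\pi$ be finitely generated and torsion-free, and let the ground ring be an integral domain of characteristic $\neq2$. Then the Jacobiator of the bracket comes from a linear combination of 3-braces of disjoint gates \emph{if and only if} the bracket is that of a weighted quasi-surface with fundamental group~$\pi$. Moreover, a non-zero bracket satisfies the Jacobi identity \emph{if and only if} it is a multiple of the Goldman bracket of a compact oriented surface with boundary and with fundamental group~$\pi$. In characteristic zero we obtain the classification for all finitely generated groups; torsion contributes cone points and finite kernels. For torsion-free finitely presented groups we also treat a larger, cohomological class of brackets, in which closed surfaces appear (Theorem~\ref{closed}). The converse is not addressed here in characteristic~2 or for infinitely generated groups.

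Several ingredients have precedents. Massuyeau and Turaev \cite{MT2} turn Fox pairings into double brackets, and Van den Bergh \cite{VdB} expresses the Jacobiator associated with a double bracket through a triple bracket. So the existence of \emph{some} 3-brace in Theorem~\ref{jacobi} is implicit in their work; what we add is its expression through~$\kappa^2$. Labourie \cite{La} derives a Jacobi identity from axioms for linking numbers, and our argument goes in the opposite direction. Chas and Gadgil \cite{CG} study the Goldman bracket of orbifolds and use high powers of loops to prevent cancellation, as we do in Section~\ref{ends}. Nosaka \cite{No} studies Fox pairings by means of group cohomology. To produce surfaces we rely on the convergence group theorem \cite{Tk1}, \cite{Ga}, \cite{CJ} and, in the closed case, on a theorem of Bowditch \cite{Bo2}.

Sections \ref{prelim}--\ref{ends} contain the algebraic tools. Sections \ref{quasi}--\ref{closedsec} deal with quasi-surfaces and with the classification.

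\section{Preliminaries}\label{prelim}

We recall braces from \cite{Tu1} and describe gates in terms of trees.

\subsection{Braces}
Let $R$ be a commutative ring, $\pi$ a group, $A=R[\pi]$, and $I\subset A$ the augmentation ideal. The module $\check A=A/[A,A]$ is free on the conjugacy classes of~$\pi$. We denote the projection $A\to\check A$ by $\langle-\rangle$, and we write $a_x=xax^{-1}$ for $a,x\in\pi$.

An \emph{$m$-brace} is an $m$-linear map $\check A^m\to\check A$ which, in each variable, is induced by a derivation of~$A$. A skew-symmetric 2-brace $[-,-]$ and a cyclically symmetric 3-brace~$\mu$ form a \emph{quasi-Lie pair} if
\[
[[a,b],c]+[[b,c],a]+[[c,a],b]=\mu(a,b,c)-\mu(b,a,c)
\]
for all $a,b,c$. By \cite[Theorem~5.2]{Tu1}, such a pair induces a quasi-Lie pair in the algebra $A^t_n$ generated by the trace functions on the $n$-dimensional representations of~$\pi$, for every $n\geq1$.

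A function $F:\pi^3\to R$ extends trilinearly to $A^3$. We denote by $DF$ the restriction of this extension to~$I^3$. Note that $DF=0$ if~$F$ does not depend on one of its variables.

\subsection{Gate trees}\label{trees}
A \emph{gate tree} is a tree~$T$ with a base vertex~$o$ and an action of~$\pi$ which is free on the set of unoriented edges and has finitely many orbits in this set. We allow~$T$ to be a point. A finite family of disjoint gates, in the sense of \cite[Section~6]{Tu1}, in a CW-complex with fundamental group~$\pi$ determines a gate tree. Its edges are the lifts of the gates to the universal cover, and its vertices are the \emph{chambers} into which these lifts cut the cover. By Bass--Serre theory, every gate tree arises in this way.

Let~$e$ be an oriented edge, going from $e^-$ to $e^+$, and let $\bar e$ be the opposite edge. For $x\in\pi$, put $h_e(x)=1$ if $xo$ lies on the same side of~$e$ as $e^+$, and $h_e(x)=0$ otherwise. Extend $h_e$ linearly to~$A$. We have $h_e(xa-x)\neq0$ only if $x^{-1}e$ lies between $o$ and $ao$. So we may define
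\[
\Delta_e(a)=\sum_{x\in\pi}h_e(xa-x)\,a_x,\qquad
\mu_e(a,b,c)=\langle\Delta_e(a)\Delta_e(b)\Delta_e(c)\rangle .
\]
If~$e$ is a lift of a gate, then $a\mapsto\sum_g h_{ge}(a-1)\,g$ is the Fox derivative of this gate and $\mu_e$ is its 3-brace, as defined in \cite[Sections~4 and~6]{Tu1}.

A \emph{weight system} is a $\pi$-invariant $R$-valued function~$\sigma$ on oriented edges with $\sigma(\bar e)=-\sigma(e)$. It determines the \emph{gate 3-brace} $\mu_\sigma=\sum_k\sigma(e_k)\mu_{e_k}$, where the $e_k$ represent the orbits of unoriented edges. It also determines the trilinear form
\[
C_\sigma(u,v,w)=\sum_e\sigma(e)\,h_e(u)h_e(v)h_e(w),\qquad u,v,w\in I,
\]
where each edge of~$T$ is taken once, with either orientation.

\subsection{Medians}
For $x,y,z\in\pi$, let $m(x,y,z)$ be the median of the vertices $xo,yo,zo$. It is the vertex lying on the same side of every edge as the majority of these three vertices. As~$T$ is a tree, there is a function~$\nu$ on its vertices, unique up to a constant, with $\nu(e^+)-\nu(e^-)=\sigma(e)$ for all~$e$. Orienting the edges away from~$o$, we have
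\[
\nu(m(x,y,z))=\nu(o)+\sum_e\sigma(e)\operatorname{maj}(h_e(x),h_e(y),h_e(z)),
\]
where $\operatorname{maj}(r,s,t)=rs+st+tr-2rst$. Therefore
\begin{equation}\label{median}
D(\nu\circ m)=-2\,C_\sigma .
\end{equation}

\section{Fox forms and their braces}

We derive braces from multilinear forms on~$I$ and compute the Jacobiator.

\subsection{Fox forms}
Let $\pi\backslash\pi^m$ be the set of orbits of the diagonal left action of~$\pi$ on $\pi^m$. A \emph{Fox $m$-form} is an $m$-linear map $\Theta:I^m\to R$ such that, for any $u_1,\dots,u_m\in I$, the function
\[
(x_1,\dots,x_m)\mapsto\Theta(x_1u_1,\dots,x_mu_m)
\]
on $\pi^m$ descends to a finitely supported function on $\pi\backslash\pi^m$. For $a_1,\dots,a_m\in\pi$ put
\[
\mu_\Theta(a_1,\dots,a_m)=\sum_{\pi\backslash\pi^m}\Theta(x_1a_1-x_1,\dots,x_ma_m-x_m)\,\langle(a_1)_{x_1}\cdots(a_m)_{x_m}\rangle .
\]

\begin{lemma}
This formula defines an $m$-brace in~$A$.
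\end{lemma}

\begin{proof}
Cyclic permutations of the factors do not change $\langle\cdots\rangle$, so it is enough to consider the last variable. Take representatives with $x_m=1$. Then $\mu_\Theta(a_1,\dots,a_{m-1},a)=\langle d(a)\rangle$, where
\[
d(a)=\sum_{x_1,\dots,x_{m-1}}\Theta(x_1a_1-x_1,\dots,a-1)\,Wa,\qquad W=(a_1)_{x_1}\cdots(a_{m-1})_{x_{m-1}}.
\]
The equality $ab-1=(a-1)+a(b-1)$ splits $d(ab)$ into two sums. The first is $d(a)b$. In the second, replace each $x_i$ by $ax_i$. This turns~$W$ into $aWa^{-1}$ and shows that the sum is $a\,d(b)$. Hence~$d$ extends to a derivation of~$A$. In particular, $\langle d(a)\rangle$ depends only on~$\langle a\rangle$.
\end{proof}

\subsection{Examples}\label{examples}
1. The formula $\rho(u,v)=\sum_y\Theta(u,yv)\,y$ identifies Fox 2-forms with the bilinear maps $\rho:I\times I\to A$ satisfying $\rho(gu,hv)=g\rho(u,v)h^{-1}$ for $g,h\in\pi$. Up to the involution $g\mapsto g^{-1}$ in the second variable, these are the Fox pairings of~\cite{MT1}.

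2. The form $C_\sigma$ is a symmetric Fox 3-form, and its brace is~$\mu_\sigma$.

3. A Fox form~$\Theta$ pulls back to a Fox form $q^*\Theta$ under any epimorphism of groups~$q$ with finite kernel.

\subsection{The Jacobiator}
Let~$\Theta$ be a Fox 2-form which is \emph{alternating}, that is, $\Theta(u,u)=0$ for all $u\in I$. Its brace is skew-symmetric. We call it the \emph{bracket} of~$\Theta$ and denote it by $[-,-]_\Theta$. The \emph{cocycle} of~$\Theta$ is the $\pi$-invariant function
\[
\kappa(x,y,z)=\Theta(y-x,z-x)=\phi(x,y)+\phi(y,z)+\phi(z,x)
\]
on $\pi^3$, where $\phi(x,y)=\Theta(x-1,y-1)$. It is alternating and satisfies
\begin{equation}\label{cocycle}
\kappa(x',y,z)-\kappa(x,y,z)=\Theta(x'-x,y-z)=\kappa(x,x',y)-\kappa(x,x',z).
\end{equation}

\begin{theor}\label{jacobi}
Let~$\Theta$ be an alternating Fox 2-form on any group. There is a symmetric Fox 3-form $J=J_\Theta$ such that, for any differences $u=x'-x$, $v=y'-y$, $w=z'-z$ of group elements,
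\begin{equation}\label{J}
\begin{split}
J(u,v,w)={}&\Theta(u,v)\,\Theta(x'-y,w)+\Theta(v,w)\,\Theta(y'-z,u)\\
&+\Theta(w,u)\,\Theta(z'-x,v).
\end{split}
\end{equation}
The braces $[-,-]_\Theta$ and $\mu_J$ form a quasi-Lie pair, and
\begin{equation}\label{square}
2J=-D(\kappa^2).
\end{equation}
\end{theor}

\begin{proof}
Consider the symmetric function
\[
Q(x,y,z)=\phi(x,y)\phi(x,z)+\phi(y,z)\phi(y,x)+\phi(z,x)\phi(z,y).
\]
Applying~$D$ to its first summand and evaluating at $(u,v,w)$, we get
\begin{multline*}
\Theta(x'-1,v)\Theta(x'-1,w)-\Theta(x-1,v)\Theta(x-1,w)\\
=\Theta(u,v)\Theta(x'-1,w)-\Theta(w,u)\Theta(x-1,v).
\end{multline*}
The cyclic sum of these expressions is the right-hand side of \eqref{J}. So $J=DQ$ is a symmetric trilinear form satisfying \eqref{J}. This formula shows that~$J$ inherits the invariance and finiteness conditions from~$\Theta$. The identity
\[
\kappa(x,y,z)^2=\phi(x,y)^2+\phi(y,z)^2+\phi(z,x)^2-2Q(x,y,z)
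\]
gives \eqref{square}. Since~$J$ is symmetric, $\mu_J$ is cyclically symmetric.

Now fix $a,b,c\in\pi$ and take $x'=xa$, $y'=yb$, $z'=zc$. For any $g,y\in\pi$,
\[
[g,c]_\Theta=[y^{-1}gy,c]_\Theta=\sum_{z\in\pi}\Theta(gy-y,w)\,\langle g\,c_z\rangle .
\]
For $g=a_xb_y$ we have $gy-y=(x'-y)+a_x(y'-x)$. In the sum coming from the second summand, replace~$z$ by $a_xz$. This gives
\[
[a_xb_y,c]_\Theta=\sum_{z\in\pi}\big(\Theta(x'-y,w)\langle a_xb_yc_z\rangle+\Theta(y'-x,w)\langle b_ya_xc_z\rangle\big).
\]
Multiplying by $\Theta(u,v)$ and summing over $(x,y)\in\pi\backslash\pi^2$, we obtain $[[a,b]_\Theta,c]_\Theta$ as a sum over $\pi\backslash\pi^3$. Add its two cyclic permutations. By \eqref{J}, the result is
\[
\sum_{\pi\backslash\pi^3}\big(J(u,v,w)\langle a_xb_yc_z\rangle-J(v,u,w)\langle b_ya_xc_z\rangle\big)=\mu_J(a,b,c)-\mu_J(b,a,c).\qedhere
\]
\end{proof}

\section{Fox forms and ends}\label{ends}

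In this section~$\pi$ is finitely generated. We compare the braces of Fox forms with the values of these forms at infinity.

\subsection{Ends}
Fix a locally finite Cayley graph of~$\pi$, on which~$\pi$ acts from the left. Let~$E$ be its space of ends and $\overline\pi=\pi\cup E$ the end compactification. Multiplying a sequence in~$\pi$ on the right by a fixed element does not affect its convergence to an end. If~$a$ has infinite order, then $a^n$ and $a^{-n}$ converge to ends $a^+$ and $a^-$ as $n\to\infty$. We call~$a$ \emph{axial} if it has infinite order and $a^+\neq a^-$.

The action of~$\pi$ on $\overline\pi$ is a convergence action. We use the following classical facts about it, see \cite{St}, \cite{Tk2}, \cite{Bo1}.

\smallskip
(E1) If $g_n\to\alpha\in E$ and $g_n^{-1}\to\beta\in E$, then the maps $g_n$ converge to~$\alpha$ uniformly on compact subsets of $\overline\pi\setminus\{\beta\}$. If also $\alpha\neq\beta$, then $g_n$ is axial for large~$n$, and $g_n^+\to\alpha$, $g_n^-\to\beta$.

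(E2) For axial~$a$, the ends $a^+$ and $a^-$ have the same stabilizer $H_a$, and the cyclic group $a^\ZZ$ has finite index in~$H_a$. Thus two axial elements with a common end have both ends in common and have a common non-trivial power. The orbit of $(a^-,a^+)$ is closed and discrete in the space of pairs of distinct ends.

(E3) If~$\pi$ has more than two ends, then~$E$ is a Cantor set, every orbit in~$E$ is dense, and the pairs $(a^-,a^+)$ with axial~$a$ are dense in $E\times E$.

\subsection{Tame functions}\label{tame}
Let $\xi\in E$, let $K\subset\overline\pi\setminus\{\xi\}$ be compact, and let $d\geq0$. Then~$\xi$ has a neighborhood~$U$ with the following property: any two points of $U\cap\pi$ and any two points of $K\cap\pi$ can be joined by two edge paths at distance $>d$ from each other. Indeed, let $U_r$ be the component containing~$\xi$ of the complement of the ball of radius~$r$ about~$1$. Its own complement is connected. Choose~$r$ with $U_r\cap K=\emptyset$ and take $U=U_{r+d}$.

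A Fox 2-form~$\Theta$ vanishes on pairs of sufficiently distant edges of the Cayley graph, an edge being viewed as the difference of its endpoints. So, for large~$d$,
\begin{equation}\label{local}
\Theta(x'-x,y-z)=0\quad\text{for all } x,x'\in U\cap\pi,\ y,z\in K\cap\pi .
\end{equation}
For a gate tree, the edges of the Cayley graph along which $h_e$ changes form a finite set whose diameter is bounded independently of~$e$. So $h_e$ extends continuously to~$\overline\pi$ and, for large~$d$, every $h_e$ is constant on $U\cap\pi$ or on $K\cap\pi$.

Call a symmetric or alternating function~$F$ on $\pi^3$ \emph{tame} if, for all $\xi,K$ as above, $\xi$ has a neighborhood~$U$ such that
\begin{equation}\label{tameeq}
F(x,y,z)=F(x',y,z)\quad\text{and}\quad F(x,x',y)=F(x,x',z)
\end{equation}
for all $x,x'\in U\cap\pi$ and $y,z\in K\cap\pi$. The cocycle of an alternating Fox 2-form is tame by \eqref{cocycle} and \eqref{local}. The vertex-valued function~$m$ is tame because it is determined by the majorities of the~$h_e$.

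Let $E^{(3)}$ be the space of triples of distinct ends. By the first equality in \eqref{tameeq}, a tame function is constant on the triples of group elements close to a given point of $E^{(3)}$. It therefore defines a locally constant function on $E^{(3)}$, which we denote by the same letter.

\begin{lemma}\label{infinity}
Two alternating Fox 2-forms whose cocycles agree on $E^{(3)}$ have the same bracket.
\end{lemma}

\begin{proof}
Let~$\Theta$ be the difference of the two forms, so that its cocycle~$\kappa$ vanishes on $E^{(3)}$. We have $[a,b]_\Theta=\sum_g\Theta(a-1,gb-g)\langle a\,b_g\rangle$, and $\langle a\,b_g\rangle$ depends only on the double coset $a^\ZZ g\,b^\ZZ$. We show that the sum~$s$ of the coefficients over any double coset $a^\ZZ y\,b^\ZZ$ is zero.

For $v\in I$ put $\psi(v)=\sum_{f\in a^\ZZ}\Theta(fa-f,v)$. The sum of the coefficients over a coset $a^\ZZ g$ is $\psi(gb-g)$. If~$a$ has finite order, then $\psi=0$. Otherwise $\psi(v)=\Theta(a^n-a^{-n},v)$ for large~$n$, and this vanishes by \eqref{local} if $a^+=a^-$. So $s=0$ unless~$a$ is axial. Symmetrically, we may assume that~$b$ is axial.

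If $a$ and $b_y$ have no common non-trivial power, then their four ends are distinct by (E2). For large~$n$,
\[
s=\Theta(a^n-a^{-n},yb^n-yb^{-n})=\kappa(a^-,a^+,yb^+)-\kappa(a^-,a^+,yb^-)=0 .
\]
Otherwise let $j>0$ be minimal such that $yb^j=a^iy$ for some~$i$. Since~$\psi$ is $a$-invariant,
\[
s=\psi(yb^j-y)=\psi(a^i-1)+\psi\big((a^i-1)(y-1)\big)=i\,\psi(a-1).
\]
In the sum $\psi(a-1)=\sum_k\Theta(a^k(a-1),a-1)$, the term with $k=0$ vanishes and the terms with indices $k$ and $-k$ cancel.
\end{proof}

\subsection{Conjugacy of long products}
The next lemma will prevent cancellations in the values of a brace on high powers.

\begin{lemma}\label{conj}
Let~$c$ be an axial element which is central in~$H_c$. Let $g,g'\in\pi$ satisfy $gc^+\neq c^-$ and $g'c^+\neq c^-$. If $gc^n$ is conjugate to $g'c^n$ for infinitely many $n>0$, then $g'=hgh^{-1}$ for some $h\in H_c$.
\end{lemma}

\begin{proof}
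For these~$n$, write $n=i+j$ with $i=\lfloor n/2\rfloor$ and put $r_n=c^ig'c^j$. By (E1), $r_n\to c^+$ and $r_n^{-1}\to c^-$. So $r_n$ is axial for large~$n$ and $r_n^\pm\to c^\pm$. Hence one finite set separates $r_n^-$ from $r_n^+$ for all large~$n$.

Write $r_n=s_n\,gc^n\,s_n^{-1}$ and list the elements
\[
s_n(gc^n)^kgc^t,\qquad k\in\ZZ,\quad 0\leq t\leq n,
\]
in the lexicographic order of $(k,t)$. This sequence runs from $r_n^-$ to $r_n^+$, and each term is obtained from the previous one by right multiplication by~$c$ or~$g$. So the sequence meets a finite set independent of~$n$. Passing to a subsequence of the~$n$, we may assume that it always contains the same element~$f$. Then
\begin{equation}\label{shift}
f^{-1}r_nf=c^{n-t}gc^t
\end{equation}
for some $t=t(n)$ between $0$ and~$n$. We may also assume that $n-t\to\infty$ or $t\to\infty$.

The closure of $\{gc^t\}_{t\geq0}$ in $\overline\pi$ misses~$c^-$. So, in the first case, (E1) and \eqref{shift} give $f^{-1}c^+=c^+$ in the limit. In the second case, the inverses of both sides of \eqref{shift} similarly give $f^{-1}c^-=c^-$. Thus $f\in H_c$, and~$f$ commutes with~$c$. Now \eqref{shift} reads $g'=hgh^{-1}$ with $h=fc^{j-t}$.
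\end{proof}

\subsection{Detection of 3-forms}\label{detection}
We say that~$R$ is \emph{admissible} for~$\pi$ if~$R$ is an integral domain and either $\operatorname{char}R=0$, or $\operatorname{char}R\neq2$ and~$\pi$ is torsion-free.

\begin{lemma}\label{constant}
Let~$R$ be admissible, and let $F:\pi^3\to R$ be a tame symmetric function such that $N=DF$ is a Fox 3-form. If $\mu_N(a,b,c)=\mu_N(b,a,c)$ for all $a,b,c\in\pi$, then~$F$ is constant on $E^{(3)}$.
\end{lemma}

\begin{proof}
We may assume that~$\pi$ has more than two ends. For six distinct ends, let $N(\xi,\xi';\eta,\eta';\zeta,\zeta')$ be the value of $N(x'-x,y'-y,z'-z)$ at group elements close to these ends. It is an alternating sum of eight values of~$F$. As a function of the six ends, it is locally constant and $\pi$-invariant. We first show that it is zero.

By (E2) and (E3), it is enough to consider
\[
N_0=N(a^-,a^+;b^-,b^+;c^-,c^+),
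\]
where $a,b,c$ are axial and no translate of an end of one of them is an end of another. We modify $a,b,c$ without changing their ends. If~$\pi$ is torsion-free, then $H_a,H_b,H_c$ are infinite cyclic, and we take $a,b,c$ to be their generators. Otherwise, we replace~$c$ by a positive power generating a normal subgroup of~$H_c$. As $H_c$ fixes $c^+$, the element~$c$ is central in $H_c$ in both cases.

Let $\ZZ^3$ act on $\pi\backslash\pi^3$ by right multiplication by powers of $a,b,c$. This action is free by our assumption on the ends. Represent each of its orbits~$\tau$ by a triple $(x,y,1)$. The sum of the coefficients in the definition of $\mu_N(a,b,c)$ over~$\tau$ telescopes to
\[
N_\tau=N(xa^-,xa^+;yb^-,yb^+;c^-,c^+).
\]
Only finitely many $N_\tau$ are non-zero. Since $a^l-1=\sum_{i=0}^{l-1}a^i(a-1)$, and similarly for $b$ and~$c$, the hypothesis applied to $a^l,b^l,c^n$ gives
\begin{equation}\label{powers}
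l^2n\sum_\tau N_\tau\big(\langle a_x^lb_y^lc^n\rangle-\langle b_y^la_x^lc^n\rangle\big)=0\quad\text{for all } l,n\geq1 .
\end{equation}

Fix~$\tau$ and let $(r,s)$ be one of the pairs $(a_x,b_y)$, $(b_y,a_x)$. Suppose that there are infinitely many~$l$ for which $\langle r^ls^lc^n\rangle=\langle a^lb^lc^n\rangle$ holds for infinitely many~$n$. We claim that
\begin{equation}\label{claim}
(r,s)=(a_x,b_y),\quad\text{and}\quad ha^\pm=xa^\pm,\ hb^\pm=yb^\pm\ \text{ for some } h\in H_c .
\end{equation}
Put $g_l=a^lb^l$ and $g'_l=r^ls^l$. By (E1), these elements are axial for large~$l$. Their pairs of ends converge to $(b^-,a^+)$ and $(s^-,r^+)$, while $g_lc^+\to a^+$ and $g'_lc^+\to r^+$. So Lemma~\ref{conj} applies and gives $g'_l=h_lg_lh_l^{-1}$ with $h_l\in H_c$ for infinitely many~$l$. The group $H_c$ is a finite union of cosets of $c^\ZZ$. If the $h_l$ took infinitely many values, then by (E1) a subsequence of $h_lg_l^+$ would converge to $c^+$ or $c^-$. But $h_lg_l^+=(g'_l)^+\to r^+$. Hence some value~$h$ is taken infinitely often, and $ha^+=r^+$, $hb^-=s^-$. Since $a^+$ and $b^+$ lie in different orbits, $(r,s)=(a_x,b_y)$. The rest of \eqref{claim} follows from (E2).

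There are finitely many terms in \eqref{powers}. So we can choose a large~$l$, and then a large~$n$, both non-zero in~$R$, such that only terms satisfying \eqref{claim} contribute to the coefficient of $\langle a^lb^lc^n\rangle$. These terms occur with the plus sign and have $N_\tau=N_0$, by invariance. The orbit of $(1,1,1)$ does contribute. Thus $kN_0=0$ for an integer $k\geq1$. If~$\pi$ is torsion-free, then \eqref{claim} implies $x\in ha^\ZZ$, $y\in hb^\ZZ$, $h\in c^\ZZ$, so that~$\tau$ is the orbit of $(1,1,1)$ and $k=1$. In both admissible cases $N_0=0$.

Now take four distinct ends $\xi,\xi',\zeta,\zeta'$ and put $P(\alpha,\beta)=F(\alpha,\beta,\zeta')-F(\alpha,\beta,\zeta)$. As~$E$ has no isolated points, we can choose $\eta\neq\xi$ very close to~$\xi$ and $\eta'\neq\xi'$ very close to~$\xi'$. The second equality in \eqref{tameeq} gives $P(\xi,\eta)=P(\xi',\eta')=0$. Local constancy and symmetry give $P(\xi',\eta)=P(\xi,\eta')=P(\xi,\xi')$. Therefore
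\begin{align*}
0&=N(\xi,\xi';\eta,\eta';\zeta,\zeta')\\
&=P(\xi',\eta')-P(\xi',\eta)-P(\xi,\eta')+P(\xi,\eta)=-2P(\xi,\xi').
\end{align*}
So the value of~$F$ on $E^{(3)}$ does not change when one of the three ends is replaced. Hence it is constant.
\end{proof}

\section{Weighted quasi-surfaces}\label{quasi}

We deduce Turaev's theorem, with weights and cone points, from Theorem~\ref{jacobi}.

\subsection{The intersection form}
A \emph{weighted quasi-surface} is a connected space~$X$ obtained by attaching an oriented surface~$\Sigma$ to a CW-complex~$Y$ along a finite non-empty family of disjoint segments in $\partial\Sigma$, together with a locally constant function $\lambda:\Sigma\to R$. (In \cite{Tu1} the space~$Y$ is arbitrary, but CW-approximation changes neither the fundamental group nor the braces.) The surface may be disconnected or non-compact. We allow it to have interior cone points, in which case the fundamental group and the universal cover are understood in the orbifold sense.

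As in \cite[Section~7]{Tu1}, the gates $\alpha_k$ of~$X$ are parallel copies in~$\Sigma$ of the attaching segments. They cut off a copy of~$\Sigma$, the surface part of~$X$. Let $\lambda_k$ be the value of~$\lambda$ on~$\alpha_k$, and let $\mu_k$ be the 3-brace of $\alpha_k$, cooriented into the surface part.

Pick $\ast\in Y$ and a lift of~$\ast$ to the universal cover~$\widetilde X$. Put $\pi=\pi_1(X,\ast)$ and identify~$\pi$ with the orbit of this lift. Let~$T$ be the gate tree of~$X$, with base vertex the chamber containing~$1$. Each chamber over the surface part is a simply connected oriented surface, so the gates on its boundary are circularly ordered. We view~$\lambda$ as a function on the vertices of~$T$ which vanishes on the other chambers.

Fix an orientation~$\omega$ of the gates. For $x,x',y,y'\in\pi$, join $x$ to $x'$ in~$\widetilde X$ by a path crossing the gates only in their first halves, and join $y$ to $y'$ by a path crossing them only in their second halves. Put the paths in general position. Let $\Theta_\omega(x'-x,y'-y)$ be the number of their crossings in the surface chambers, counted with signs and with the weights~$\lambda$. As in \cite[Lemma~8.1]{Tu1}, this number does not depend on the paths, because their homotopies can be confined to the respective halves of the gates. It is additive under concatenation and $\pi$-invariant. Only finitely many translates of one path cross the other. So $\Theta_\omega$ is a Fox 2-form. Put
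\[
\Theta_X(u,v)=\Theta_\omega(u,v)-\Theta_\omega(v,u).
\]
This form is alternating, and we denote its bracket by $[-,-]_X$.

Suppose that $\lambda=1$ and there are no cone points. The orbits of crossings of the lifts of two loops correspond to the crossings of the loops in the surface part. Under this correspondence, $\langle a_xb_y\rangle$ is the class of the product of the two loops at the crossing. So $\mu_{\Theta_\omega}$ is the form $\bullet_\omega$ of \cite[Section~9.1]{Tu1}, and $[-,-]_X$ is Turaev's bracket of \cite[Section~9.2]{Tu1}.

\subsection{The quasi-Jacobi identity}
We first compute the cocycle $\kappa_X$ of $\Theta_X$.

\begin{lemma}\label{kappaX}
Let $x,y,z\in\pi$ and $p=m(x,y,z)$. If~$p$ is not a surface chamber, then $\kappa_X(x,y,z)=0$. Otherwise $\kappa_X(x,y,z)=\pm\lambda(p)$, where the sign is given by the circular order of the three gates of~$p$ leading to $x,y,z$.
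\end{lemma}

\begin{proof}
Compute $\Theta_X(y-x,z-x)$ using paths which follow geodesics of~$T$. The chambers visited by both paths are those between $xo$ and~$p$. In such a surface chamber other than~$p$, the two paths join the same two gates. This chamber contributes equally to $\Theta_\omega(y-x,z-x)$ and $\Theta_\omega(z-x,y-x)$, and so contributes nothing to~$\Theta_X$.

If~$p$ is a surface chamber, then it differs from $xo,yo,zo$. The two paths enter it through one gate and leave it through two different gates. Exactly one of their two possible orders on the entrance gate forces a crossing. In either case the contribution to $\Theta_X$ is $\lambda(p)$ times the sign with which the path to~$y$ crosses the path to~$z$. This is the sign in the statement.
\end{proof}

\begin{theor}\label{weighted}
For any weighted quasi-surface~$X$, the braces $[-,-]_X$ and $\sum_k\lambda_k^2\mu_k$ form a quasi-Lie pair.
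\end{theor}

\begin{proof}
Put $\sigma(e)=\lambda(e^+)^2-\lambda(e^-)^2$, so that $\mu_\sigma=\sum_k\lambda_k^2\mu_k$. By Lemma~\ref{kappaX}, $\kappa_X^2=\lambda^2\circ m$. Formulas \eqref{square} and \eqref{median} give $2J_{\Theta_X}=2C_\sigma$. The factor~$2$ can be cancelled when the weights are independent variables over~$\ZZ$. By specialization, $J_{\Theta_X}=C_\sigma$ over any ring. Now apply Theorem~\ref{jacobi}.
\end{proof}

For $\lambda=1$ and without cone points, this is \cite[Theorem~10.1]{Tu1}.

\subsection{Surface brackets}
Let~$\Sigma$ be a compact connected oriented surface with non-empty boundary, possibly with cone points. View it as a quasi-surface of weight~$1$ with one gate and with~$Y$ a point. If there are no cone points, then $[-,-]_\Sigma$ is twice the Goldman bracket. A \emph{surface bracket} on a group~$\pi$ is the bracket of a form $\lambda\,q^*\Theta_\Sigma$, where $\lambda\in R$ and $q:\pi\to\pi_1(\Sigma)$ is an epimorphism with finite kernel.

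\begin{lemma}\label{lie}
Surface brackets satisfy the Jacobi identity.
\end{lemma}

\begin{proof}
We may take $R=\ZZ$ and $\lambda=1$. The gate tree of~$\Sigma$ is a star with leaf~$o$. Let~$e$ be the edge going from~$o$ to the center. Then $1-h_e\circ q$ is the characteristic function of $K=\Ker q$. By \eqref{J} and the proof of Theorem~\ref{weighted}, the form~$J$ associated with $q^*\Theta_\Sigma$ is $q^*C_\sigma$, where $\sigma(e)=1$. Hence $|K|\,\mu_J(a,b,c)=\langle\Delta(a)\Delta(b)\Delta(c)\rangle$, where
\[
\Delta(a)=\sum_{x\in\pi}h_e(q(xa-x))\,a_x=\sum_{x\in K}a_x-\sum_{x\in Ka^{-1}}a_x=0.\qedhere
\]
\end{proof}

\section{Main theorem}

\subsection{Statement}
We now show that there are no other solutions of the quasi-Jacobi identity with gate terms. Admissible rings were defined in Section~\ref{detection}.

\begin{theor}\label{main}
Let~$\pi$ be a finitely generated group, $R$ an admissible ring, and~$\Theta$ an alternating Fox 2-form on~$\pi$ with cocycle~$\kappa$.

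{\rm(a)} The bracket $[-,-]_\Theta$ forms a quasi-Lie pair with some gate 3-brace $\mu_\sigma$ if and only if it is a surface bracket or the bracket of a weighted quasi-surface with fundamental group~$\pi$.

{\rm(b)} The following conditions are equivalent:
\begin{itemize}
\item[(i)] $[-,-]_\Theta$ satisfies the Jacobi identity;
\item[(ii)] $\kappa^2$ is constant on $E^{(3)}$;
\item[(iii)] $[-,-]_\Theta$ is zero or a surface bracket.
\end{itemize}
\end{theor}

For torsion-free~$\pi$ there are no cone points and no finite kernels. In this case (a) characterizes the brackets of weighted quasi-surfaces, and (b) characterizes the multiples of Goldman brackets. For any~$\pi$ which is not virtually free, (b) shows that $[-,-]_\Theta$ is a Lie bracket only when it is zero. This applies in particular to Turaev's bracket.

\subsection{Proof of Theorem~\ref{main}: beginning}
The ``if'' part of (a) and the implication (iii)$\Rightarrow$(i) follow from Theorem~\ref{weighted} and Lemma~\ref{lie}. The zero bracket is that of a weighted quasi-surface: attach a disk of weight~$0$ to any complex with fundamental group~$\pi$. If~$\pi$ has at most two ends, then the bracket is zero by Lemma~\ref{infinity}. So we assume that~$\pi$ has more than two ends.

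Suppose that $[-,-]_\Theta$ and $\mu_\sigma$ form a quasi-Lie pair, where~$\sigma$ is a weight system on a gate tree~$T$. Choose~$\nu$ as in \eqref{median}. The function $F=\kappa^2-\nu\circ m$ is tame and symmetric, and $DF=2(C_\sigma-J_\Theta)$ is a Fox 3-form. By Theorem~\ref{jacobi}, $F$ satisfies the hypothesis of Lemma~\ref{constant}. After adding a constant to~$\nu$, we get
\begin{equation}\label{key}
\kappa^2=\nu\circ m\quad\text{on } E^{(3)}.
\end{equation}
When~$T$ is a point, this proves (i)$\Rightarrow$(ii). It remains to deduce from \eqref{key} that the bracket is as in (a), and as in (iii) if~$T$ is a point.

We first simplify~$T$. Call a vertex \emph{essential} if it lies in $m(E^{(3)})$. By \eqref{key}, $\nu$ is $\pi$-invariant on essential vertices, and its other values are irrelevant. Suppose that an edge has an inessential endpoint, or has two endpoints with the same value of~$\nu$. Collapse all edges in its orbit. Every vertex of a collapsed subtree is a translate of an endpoint of this edge, so~$\nu$ is constant on the essential vertices of the subtree. Medians go to medians. Thus \eqref{key} holds for a gate tree with fewer orbits of edges. Repeating this, we may assume that
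\begin{equation}\label{reduced}
\text{all vertices are essential, and $\nu(e^+)\neq\nu(e^-)$ for every edge $e$.}
\end{equation}

\subsection{Circular orders}
Let~$p$ be a vertex of~$T$, with stabilizer~$G_p$. The \emph{branches} at~$p$ are the sets $E_e=\{\xi\in E\mid h_e(\xi)=1\}$, where $e^-=p$. They are open, closed, and pairwise disjoint. They are non-empty because $e^+$ is essential. Call two ends \emph{$p$-equivalent} if they are equal or lie in the same branch at~$p$, and let $L_p$ be the set of equivalence classes. Three distinct ends have median~$p$ exactly when they represent three distinct elements of~$L_p$.

\begin{lemma}\label{descends}
If $m(\xi,\eta,\zeta)=p$, then $\kappa(\xi,\eta,\zeta)$ depends only on the classes of $\xi,\eta,\zeta$ in~$L_p$.
\end{lemma}

\begin{proof}
Let $\xi\neq\xi'$ lie in a branch $E_e$ at~$p$, and put $p'=e^+$. By \eqref{cocycle},
\[
\kappa(\xi',\eta,\zeta)-\kappa(\xi,\eta,\zeta)=\kappa(\xi,\xi',\eta)-\kappa(\xi,\xi',\zeta).
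\]
Suppose first that $\xi,\xi'$ are not $p'$-equivalent. The ends $\eta,\zeta$ lie in the branch $E_{\bar e}$ at~$p'$, while $\xi,\xi'$ do not. So both triples on the right have median~$p'$, and both triples on the left have median~$p$. In an integral domain, two elements with the same square are equal or opposite. By \eqref{key}, the square of the left-hand side is therefore $0$ or $4\nu(p)$, and the square of the right-hand side is $0$ or $4\nu(p')$. Since $4\nu(p)\neq4\nu(p')$, both sides vanish.

Suppose now that $\xi,\xi'$ are $p'$-equivalent. As $p'$ is essential, $L_{p'}$ has at least three elements. So some $\xi''\in E_e$ is not $p'$-equivalent to them. Apply the first case to $\xi,\xi''$ and to $\xi'',\xi'$.
\end{proof}

Suppose that $\nu(p)\neq0$. By \eqref{key}, $\nu(p)=\lambda_p^2$ for some $\lambda_p\in R$, which we choose to be constant on the orbit of~$p$. By Lemma~\ref{descends}, $\kappa/\lambda_p$ is an alternating function with values $\pm1$ on triples of distinct elements of~$L_p$. It satisfies the cocycle identity in~$R$. It also satisfies this identity in~$\ZZ$, because a sum of four signs lies in $\{0,\pm2,\pm4\}$ and $2\neq0$ in~$R$. Such a function is a circular order on~$L_p$. This order is $G_p$-invariant.

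\subsection{Circles}\label{circles}
We keep the assumption $\nu(p)\neq0$ and give $L_p$ the order topology. The projection $E\to L_p$ is continuous, since the equivalence classes are closed and~$\kappa$ is locally constant. So $L_p$ is compact and separable. As~$E$ has no isolated points, every isolated point of $L_p$ is a branch.

Replace each of the countably many branches $E_e\in L_p$ by an interval $B_e=\{e\}\times[0,1]$. The resulting circularly ordered set $L_p^+$ is compact and separable and has no isolated points. In particular, its pairs of consecutive points are disjoint. Collapsing each of these pairs to a point, we obtain a compact, connected, separable circularly ordered set, that is, an oriented circle~$S_p$. The maps
\[
E\longrightarrow L_p\longleftarrow L_p^+\longrightarrow S_p
\]
are continuous, surjective, and $G_p$-equivariant.

We use the convergence group theorem of Tukia, Gabai, and Casson--Jungreis \cite{Tk1}, \cite{Ga}, \cite{CJ} in the following form. \emph{Let a group act on a circle by orientation-preserving homeomorphisms. Assume that every sequence of distinct elements has a subsequence converging to a constant map uniformly on compact subsets of the complement of a point. Then the action has finite kernel, and its image is topologically conjugate to a discrete subgroup of $PSL_2(\RR)$.}

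Let us check the assumption for the action of $G_p$ on~$S_p$. Given distinct $g_n\in G_p$, pass to a subsequence with $g_n\to\alpha$ and $g_n^{-1}\to\beta$ in~$E$. If $e^-=p$, then the edges $g_n^{-1}e$ are distinct and start at~$p$. So $h_e(g_n)=h_{g_n^{-1}e}(1)$ equals~$1$ for at most one~$n$. Hence~$\alpha$ lies in no branch at~$p$, and the same holds for~$\beta$. Each of their classes is therefore covered by a single point of $L_p^+$, which we again denote by $\alpha$, $\beta$.

Let $l_n\to l\neq\beta$ in $L_p^+$, and choose ends $\xi_n$ with the same images in $L_p$ as the~$l_n$. They do not accumulate at~$\beta$, so $g_n\xi_n\to\alpha$ by (E1). Every accumulation point of $g_nl_n$ thus lies over the class of~$\alpha$, whence $g_nl_n\to\alpha$. This is the required convergence in $L_p^+$, and it descends to~$S_p$.

We may therefore identify $S_p$ with the oriented boundary of the hyperbolic plane~$\HH$ in such a way that $G_p$ acts through an epimorphism with finite kernel onto a discrete group $\Gamma_p\subset PSL_2(\RR)$.

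\subsection{The case of a single vertex}
Let $T=\{p\}$. If $\nu(p)=0$, then the bracket is zero by Lemma~\ref{infinity}. Otherwise, Section~\ref{circles} gives an epimorphism $q:\pi\to\Gamma=\Gamma_p$ with finite kernel and an equivariant continuous surjection $f:E\to\partial\HH$ which is at most two-to-one. On triples with distinct images, $\kappa/\lambda_p$ is the circular order of the images.

By (E3), all orbits of~$\Gamma$ in $\partial\HH$ are dense. As~$\Gamma$ is finitely generated, $\HH/\Gamma$ has finite area. It is not compact, since~$\Gamma$ has infinitely many ends. Removing small open horocyclic neighborhoods of the cusps, we get a compact surface~$\Sigma$ with boundary, possibly with cone points, such that $\pi_1(\Sigma)=\Gamma$. The gate next to the base point of its universal cover cuts off a piece of a horocycle centered at a parabolic point $s\in\partial\HH$. By Lemma~\ref{kappaX}, $\kappa_\Sigma(g_1,g_2,g_3)$ is the circular order of $g_1s,g_2s,g_3s$ whenever these three points are distinct.

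By (E3), there is an axial $a\in\pi$ with $f(a^+)\neq f(a^-)$. Then $q(a)$ is hyperbolic with attracting point $f(a^+)$. Let $a_1,a_2,a_3$ be conjugates of~$a$ such that the points $f(a_i^+)$ are distinct. A hyperbolic element of a discrete group fixes no parabolic point, so $q(a_i)^ns\to f(a_i^+)$. Consequently $\kappa=\lambda_p\,q^*\kappa_\Sigma$ at $(a_1^+,a_2^+,a_3^+)$. Such triples are dense in $E^{(3)}$ by (E3), and both functions are locally constant. So they agree on $E^{(3)}$. By Lemma~\ref{infinity}, $[-,-]_\Theta$ is a surface bracket. This proves (ii)$\Rightarrow$(iii).

\subsection{Proof of Theorem~\ref{main}: end}
Suppose that~$T$ has an edge, and let $\nu(p)\neq0$. The group $G_p$ freely permutes the interiors of the intervals $B_e\subset S_p$, which are pairwise disjoint. So $G_p=\Gamma_p$, and these interiors lie in the domain of discontinuity $\Omega_p\subset\partial\HH$ of~$G_p$. The quotient $\Sigma_p=(\HH\cup\Omega_p)/G_p$ is an oriented surface, possibly with cone points, with fundamental group~$G_p$. The middle thirds of the $B_e$ project to disjoint segments in $\partial\Sigma_p$, one for each $G_p$-orbit of edges starting at~$p$. Give $\Sigma_p$ the weight~$\lambda_p$.

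For each orbit of vertices of~$T$, take the surface $\Sigma_p$ if $\nu(p)\neq0$, and a connected CW-complex with fundamental group $G_p$ if $\nu(p)=0$. Join these spaces by one arc for each orbit of edges. When an arc is attached to a surface, the corresponding boundary segment is mapped to the endpoint of the arc. The result is a weighted quasi-surface~$X$ in which~$Y$ consists of the arcs and the CW-complexes. By Bass--Serre theory, $\pi_1(X)=\pi$ and $\widetilde X$ is a tree of spaces over~$T$.

Consider three ends lying in three distinct branches at a vertex~$p$. By Lemma~\ref{kappaX}, the value of $\kappa_X$ on them is~$0$ if $\nu(p)=0$, and otherwise is $\lambda_p$ times the circular order of the three intervals~$B_e$. In both cases it equals the value of~$\kappa$.

It remains to see that such triples are dense in $E^{(3)}$. The tree~$T$ has no vertex of valence one: such a vertex would have trivial stabilizer, and the branch leading to it would be empty. So~$T$ contains an infinite ray $e_1,e_2,\dots$. The nested non-empty compact sets $E_{e_i}$ have a common point. This end lies in some branch at every vertex of~$T$. So do its translates, which are dense in~$E$ by (E3). Any three distinct translates lie in three distinct branches at their median.

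Thus $\kappa=\kappa_X$ on $E^{(3)}$, and $[-,-]_\Theta=[-,-]_X$ by Lemma~\ref{infinity}. This proves (a) and completes the proof of Theorem~\ref{main}. \qed

\subsection{Remarks}
1. Let $\Sigma_1,\Sigma_2$ be compact connected oriented surfaces with boundary whose fundamental groups are identified, and let~$R$ be admissible. If $[-,-]_{\Sigma_1}+t[-,-]_{\Sigma_2}$ is a Lie bracket for some $t\neq0$, then $[-,-]_{\Sigma_1}=\pm[-,-]_{\Sigma_2}$. Indeed, the two cocycles take the values $\pm1$ on $E^{(3)}$, so condition (ii) makes their product constant, and Lemma~\ref{infinity} applies. Thus two Goldman brackets are compatible only when they agree up to sign.

2. Let $R=\CC$ and let~$\pi$ be finitely generated and conjugacy separable, for instance free. The characters of the finite quotients of~$\pi$ separate the elements of~$\check A$. So the conditions in (b) hold exactly when the induced brackets in all the trace algebras $A^t_n$ are Poisson brackets.

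\section{Closed surfaces}\label{closedsec}

The fundamental group of a closed aspherical surface has one end, so its alternating Fox 2-forms have zero brackets. We enlarge the class of brackets to include the Goldman brackets of these surfaces.

\subsection{Brackets of cohomology classes}
Let $\pi\times\pi$ act on~$A$ by $(g,h)x=gxh^{-1}$, and let $\theta\in H^2(\pi\times\pi;A)$. For $a,b\in\pi$, pull~$\theta$ back along the homomorphism $\ZZ^2\to\pi\times\pi$, $(i,j)\mapsto(a^i,b^j)$. This gives an element of
\[
H^2(\ZZ^2;A)=H_0(\ZZ^2;A)=R[a^\ZZ\backslash\pi/b^\ZZ].
\]
Let $[a,b]_\theta\in\check A$ be its image under the map $y\mapsto\langle a\,b_y\rangle$. Inner automorphisms act trivially on cohomology, so $[a,b]_\theta$ depends only on the conjugacy classes of $a$ and~$b$. We obtain a bilinear bracket in~$\check A$.

\begin{theor}\label{closed}
Let~$\pi$ be a torsion-free finitely presented group, $R$ a field of characteristic $\neq2$, and $\theta\in H^2(\pi\times\pi;A)$. If $[-,-]_\theta$ is a non-zero Lie bracket, then~$\pi$ is the fundamental group of a compact oriented surface, with or without boundary, and $[-,-]_\theta$ is a multiple of the Goldman bracket of this surface.
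\end{theor}

\subsection{Proof of Theorem~\ref{closed}}
Let $P_*$ be the bar resolution of~$R$ over~$A$, so that $P_0=A$ and $P_1/\partial P_2=I$. Represent~$\theta$ by a cocycle on $P_*\otimes P_*$ with components $\theta_{20},\theta_{11},\theta_{02}$. The outer components represent the restrictions of~$\theta$ to $\pi\times1$ and $1\times\pi$.

Suppose that both restrictions vanish. Subtracting a coboundary, we may assume that $\theta_{20}=\theta_{02}=0$. Then $\theta_{11}$ descends to an equivariant map $\rho:I\otimes I\to A$, which is a Fox 2-form~$\Theta$ by Example~\ref{examples}.1. Up to a universal sign, the pull-back of~$\theta$ to $\ZZ^2$ is represented by $\rho(a-1,b-1)$. So $[-,-]_\theta=\pm\mu_\Theta$. As this bracket is skew-symmetric, it does not change when~$\Theta$ is replaced by the alternating form $\frac12(\Theta(u,v)-\Theta(v,u))$. Theorem~\ref{main}(b) now gives the claim.

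Otherwise, one of the restrictions is a non-zero class in $H^2(\pi;A)$. It is fixed by the other factor of $\pi\times\pi$, again because inner automorphisms act trivially. We use Bowditch's theorem \cite{Bo2}: \emph{if a group~$G$ is of type $FP_2$ over a field~$k$ and $H^2(G;k[G])$ has a one-dimensional $G$-invariant subspace, then~$G$ has a subgroup of finite index which is the fundamental group of a closed aspherical surface.} Being torsion-free, $\pi$ is then a Poincar\'e duality group of dimension two. Hence it is the fundamental group of a closed aspherical surface~$\Sigma$, see \cite{Ec}. It acts on $H^2(\pi;A)\cong R$ by the orientation character, so~$\Sigma$ is orientable.

The module~$A$ is induced from the trivial module of the diagonal subgroup of $\pi\times\pi$. Poincar\'e duality and Shapiro's lemma give
\[
H^2(\pi\times\pi;A)\cong H_2(\pi\times\pi;A)\cong H_2(\pi;R)=R .
\]
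So~$\theta$ is a multiple of the class dual to the diagonal of $\Sigma\times\Sigma$. For two loops $a,b$ in general position, the torus $a\times b$ meets the diagonal at the crossings of $a$ and~$b$. The value of the dual class on this torus is the signed sum of the double cosets determined by these crossings. The map $y\mapsto\langle a\,b_y\rangle$ sends each of these double cosets to the product of the two loops at the crossing. The bracket of the dual class is therefore Goldman's, up to sign. \qed

\end{document}
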